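\documentclass[onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ketbra}[2]{\left|#1\right\rangle\!\left\langle#2\right|}
\newcommand{\braket}[2]{\left\langle#1|#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Search at the Edge of Causality: The Exact Sample Law of Amplify--Learn Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many copies must a learner consume to steer a quantum search to its target? Bang, Cho and Jae posed this question for ``amplify--learn'' search over $N$ items, and argued that no-signaling requires $\Omega(\sqrt N/\log N)$ copies in each of $\Theta(\log N)$ rounds. We determine the cost exactly. With $Q$ oracle calls, and at most $d=o(\sqrt N)$ layers of calls between complete measurements, the best success probability tends to $se^{1-s}$, where $s=4dQ/N\le1$. For amplify--learn, this raises the per-round bound to $\Theta(N/\log N)$ and fixes its leading constant. For depth-limited search in general, previously understood up to constant factors, it shows that $N/(4d)$ calls are asymptotically necessary and sufficient for near-certain success. The optimal algorithm discards candidates adaptively and saves a factor $\pi^2/4$ over block-wise Grover search. The converse holds for arbitrary, possibly nonlinear, learners. Over $r$ rounds it survives any super-luminal signaling bias $o(1/r)$, whereas a bias of order $1/r$ allows search with one copy per round. Finally, the reflections need only $O(\log N)$ gates, so the proposed $\Omega(\sqrt N/\log N)$ gate bound does not hold.
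\end{abstract}

\maketitle

Can learning replace coherence in a quantum algorithm, and at what price? Grover's algorithm finds one marked item among $N$ with the optimal $\Theta(\sqrt N)$ oracle calls, all made within one coherent computation~\cite{Grover,BBBV,Zalka}. Bao, Bouland and Jordan tied this limit to causality: in four families of modified quantum theories, faster search and super-luminal signaling come together~\cite{BBJ}. Bang, Cho and Jae carried the link over to learning~\cite{BCJ}. Reflecting about the previous output triples the Grover angle, so $\Theta(\log N)$ rounds would suffice. One copy of an unknown state cannot program that reflection~\cite{Kumar}, so their amplify--learn protocol learns a classical description from $M_s$ copies in every round. Their main theorem asserts that no-signaling forces both $M_s$ and the gate count $G_{\rm ref}$ of a reflection to be $\Omega(\sqrt N/\log N)$.

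Since only classical data pass between rounds, the problem is one of depth-limited search. Sun and Zheng showed that search with $d$-query subroutines takes $\Theta(N/d+\sqrt N)$ calls~\cite{SZ}. Related bounds and new proofs appear in Refs.~\cite{CCHL,HLS} and, most recently, in the work of Ambainis, Gily\'en and Kokainis~\cite{AGK}. For ordinary quantum learners, these results already give $M_s=\Omega(N/\log N)$ if copies are measured separately. Zalka's bound on parallel search~\cite{Zalka} gives $\Omega(N/\log^2N)$ for collective measurements. The optimal constant, however, has remained open. At vanishing error the argument of Ref.~\cite{AGK} gives about $N/(8d)$ calls, while running Grover's algorithm on disjoint blocks takes about $\pi^2N/(16d)$.

In this work, we close that gap from both sides and at every constant success probability. We prove a non-asymptotic converse that allows collective measurements and entangled parallel queries. Its only assumption on the learner is a bound on how strongly the learner can signal. We then give an amplify--learn protocol that meets the converse. What is new relative to the depth-limited literature is the exact success curve, the algorithm attaining it, and the amount of signaling needed to escape it.

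\section*{Result and Theorems}

\subsection*{Amplify--learn rounds and the signaling bias of a learner}

Let $N=2^n$, let $\tau$ be the marked item, and write $\hat R_\phi=\hat 1-2\ketbra{\phi}{\phi}$. The oracle is $\hat R_\tau$. In each of its $r$ rounds, an amplify--learn protocol holds a classical description of a hypothesis state $\ket\phi$. It prepares $M_s$ copies of
\begin{equation}
(-\hat R_\phi\hat R_\tau)^d\ket\phi ,
\end{equation}
and a learner turns them into classical data that determine the next hypothesis. Ref.~\cite{BCJ} takes $d=1$. Our converse covers a wider class.

\begin{definition}[Round-based search]
A protocol is a finite tree of depth at most $r$, whose vertices are classical histories. At a vertex $v$, a unitary circuit acts on a fresh pure state. It contains $Q_v$ possibly controlled oracle calls, arranged in $d_v$ parallel layers. The entire output goes to a learner, whose classical outcome selects a child of $v$. Each leaf names a guess for $\tau$. The weight $B$ is the maximum of $\sum_v d_vQ_v$ over root-to-leaf paths.
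\end{definition}

An amplify--learn protocol has $B=rM_sd^2$. Any protocol with $Q$ calls in total and at most $d$ layers per round has $B\le dQ$. This includes the hybrid algorithms of Refs.~\cite{SZ,AGK}.

We do not assume that the learner is a quantum measurement. It may assign an arbitrary outcome distribution $P(\cdot|w)$ to each ray $w$ of its input space, and it may differ from vertex to vertex. For an unnormalized vector $w$, put $[w]=\ketbra ww$ and $\mu_w=\norm w^2P(\cdot|w)$, with $\mu_0=0$.

\begin{definition}[Signaling bias]
A learner has bias at most $\eta$ if, whenever $[w_1]+[w_2]=[w_3]+[w_4]$ has unit trace, every set $E$ of outcomes satisfies
\begin{equation}
\bigl|\mu_{w_1}(E)+\mu_{w_2}(E)-\mu_{w_3}(E)-\mu_{w_4}(E)\bigr|\le\eta .
\label{eq:bias}
\end{equation}
\end{definition}

This is Gisin's test~\cite{Gisin,SBG}. A distant party holding the qubit of $\ket{w_1}\ket0+\ket{w_2}\ket1$ can prepare either ensemble by a choice of measurement basis~\cite{HJW}. The left side of Eq.~(\ref{eq:bias}) is the resulting instantaneous change in the probability of $E$. No-signaling requires $\eta=0$, and every POVM has $\eta=0$.

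\subsection*{Causality-enforced success curve}

Define the concave, nondecreasing function
\begin{equation}
\Phi(s)=\begin{cases}s\,e^{1-s},&0\le s\le1,\\ 1,&s\ge1.\end{cases}
\end{equation}

\begin{theorem}[Converse for weakly signaling learners]
\label{thm:converse}
Consider a round-based search with weight $B$, at most $r$ rounds, and learners of bias at most $\eta$. Its success probability, averaged over $\tau$, satisfies
\begin{equation}
p\le\Phi\!\left(\frac1N+\Bigl(2\sqrt{B/N}+11\sqrt{r\eta}\Bigr)^2\right).
\end{equation}
In particular, no-signaling implies $p\le\Phi\bigl((4B+1)/N\bigr)$.
\end{theorem}

\subsection*{Screening attains the curve}

After $d$ Grover iterations on $K\gg d^2$ candidates, a suitable measurement can discard about $4d^2$ of them without ever discarding $\tau$. For comparison, Grover's algorithm run to completion covers only $(4d/\pi)^2$ candidates with $d$ calls. The measurement can discard more if it accepts some risk of losing $\tau$. The optimal protocol takes large risks while the candidate set is large and becomes cautious as the set shrinks.

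\begin{theorem}[Attainability]
\label{thm:achieve}
Let $r$, $M_s$ and $d$ depend on $N$ so that $r\to\infty$ and $4rM_sd^2/N\to s\in(0,\infty)$. Then an amplify--learn protocol using ordinary single-copy measurements finds every $\tau$ with probability at least $\Phi(s)-o(1)$.
\end{theorem}

Together, the two theorems fix the cost. For $0<p\le1$, let $s_p\in(0,1]$ be the solution of $s_pe^{1-s_p}=p$.

\begin{corollary}[Exact sample and query budgets]
\label{cor:budget}
Fix a success probability $p\in(0,1)$ and assume no-signaling.
\begin{itemize}
\item[(i)] For amplify--learn with $d=1$, $r\to\infty$ and $r=o(\sqrt N)$, the least sufficient number of copies per round is
\begin{equation}
M_s=(1+o(1))\,\frac{s_pN}{4r}.
\end{equation}
This remains true if a final production run of $O(r)$ calls is allowed, as in Ref.~\cite{BCJ}.
\item[(ii)] With at most $d=o(\sqrt N)$ oracle layers per round and any number of rounds, the least sufficient number of calls is
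\begin{equation}
Q=(1+o(1))\,\frac{s_pN}{4d}.
\end{equation}
\end{itemize}
For success probability $1-o(1)$, the corresponding thresholds are $N/(4r)$ and $N/(4d)$.
\end{corollary}

With the $r=\log_3\sqrt N+O(1)$ rounds of Ref.~\cite{BCJ}, part (i) reads $M_s\sim\frac{\ln3}{2}s_p\,N/\ln N$.

Part (ii) improves on the standard algorithm. Suppose $1\ll d\ll\sqrt N$. Splitting the items into $Q/d$ blocks and running $d$ Grover iterations in each succeeds with probability about $\sin^2\!\sqrt s$, where $s=4dQ/N$. That scheme approaches certainty at $s=\pi^2/4$, whereas $\Phi$ reaches it at $s=1$. As $s\to0$, the ratio $\Phi(s)/\sin^2\!\sqrt s$ tends to $e$.

\subsection*{How much signaling buys logarithmic search}

Theorem~\ref{thm:converse} also locates the point at which the sample cost collapses.

\begin{corollary}[Causality threshold]
\label{cor:threshold}
If $r\eta\to0$, learners of bias $\eta$ obey $p\le\Phi(4B/N)+o(1)$. A protocol with $B=o(N)$ and constant success probability needs $\eta=\Omega(1/r)$. Conversely, for every $\eta\in[0,1]$, some learner of bias at most $\eta$ finds $\tau$ with probability at least $1-(1-\eta)^r$ from one copy per round.
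\end{corollary}

Thus, with $\Theta(\log N)$ rounds, the bias that is necessary and sufficient for $O(\log N)$-query search is of order $1/\log N$. The same order is already necessary for $o(N)$ queries with $d=1$. Unlike the equivalences in Ref.~\cite{BBJ}, the necessity statement does not depend on the form of the modified measurement rule.

\subsection*{Reflection cost and the corrected triangle}

Let $\ket{\tau_\perp}$ be the uniform superposition of the unmarked items. The ideal states of Ref.~\cite{BCJ} are
\begin{equation}
\ket{\psi_j}=\sin\theta_j\ket\tau+\cos\theta_j\ket{\tau_\perp},\qquad\theta_j=3^j\arcsin N^{-1/2},
\end{equation}
for $0\le j\le r$, where $r$ is the largest index with $\theta_r\le\pi/2$. That work asks the hypotheses to track these states to a fixed trace distance $\epsilon$. Since $\sin^2\theta_r>1/4$, tracking with $\epsilon<1/4$ finds $\tau$ with constant probability. Theorem~\ref{thm:converse} therefore gives $M_s=\Omega(N/\log N)$. Theorem~\ref{thm:achieve} chooses its hypotheses freely, but the same order is attained under tracking.

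\begin{proposition}[Tracking with cheap reflections]
\label{prop:gates}
Fix $\epsilon,\delta\in(0,1)$. There is an ordinary quantum amplify--learn protocol with $d=1$ and $M_s=O(N/\log N)$ that, with probability at least $1-\delta$, identifies $\tau$ and keeps its $j$-th hypothesis within trace distance $\epsilon$ of $\ket{\psi_j}$ for all $j\le r$. Each reflection about a hypothesis, and each ideal reflection $\hat R_{\psi_j}$, has an exact circuit of $O(\log N)$ two-qubit gates.
\end{proposition}

The gate bound in Theorem~2 of Ref.~\cite{BCJ} is therefore false for the states that the protocol visits. Its derivation bounds the total depth by a constant times the depth of the reflections in one run, which leaves out the training stage. The three resources instead obey
\begin{equation}
Q_{\rm tot}=\Theta(N),\qquad M_s=\Theta(N/\log N),\qquad G_{\rm ref}=O(\log N).
\end{equation}

\section*{Implications and Outlook}

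The cost of amplify--learn search lies in the samples. The intermediate states have short circuits, but identifying the right circuit amounts to solving the search problem. At near-certain success, one-query copies save only a factor of four over classical search.

Screening also settles a question about hybrid algorithms that keep their quantum memory. Rosmanis asked whether, given separate budgets of classical and quantum queries, it is optimal to make the classical queries first and then run Grover's algorithm on the remaining items~\cite[Sec.~7]{Rosmanis}. It is not.

\begin{corollary}[Classical queries first is suboptimal]
\label{cor:rosmanis}
With $N/2$ classical queries and $\lceil0.4\sqrt N\rceil$ quantum queries, the marked item can be found with probability $1-o(1)$. The classical-first strategy succeeds with limiting probability $\frac12+\frac12\sin^2(0.8\sqrt2)\approx0.91$.
\end{corollary}

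Our results have three limits. First, Theorem~\ref{thm:achieve} optimizes samples and queries only; its candidate sets are unstructured, and we do not claim small circuits for it. Second, attainability is proved for a growing number of rounds, so the exact curves for bounded $r$ and for $d=\Theta(\sqrt N)$ are not determined here. Third, departures from quantum theory are confined to learners with classical output, while state preparation and remote steering follow the usual rules.

\section*{METHODS}

\subsection*{Problem setting and notation}

Limits are taken as $N\to\infty$. For distributions on a finite set, we write
\begin{equation}
h(P_0,P_1)=\sum_y\Bigl(\sqrt{P_0(y)}-\sqrt{P_1(y)}\Bigr)^2 .
\end{equation}
Random choices of a protocol can be fixed in advance without lowering its average success probability. The \emph{reference run} is the execution in which every oracle call is replaced by the identity. Comparing transcripts with this run is also the starting point of Ref.~\cite{AGK}.

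\subsection*{Hellinger distance under weak signaling}

It is known that exact no-signaling enforces quantum limits on discrimination and estimation~\cite{SBG,BHH,SSD}. We need a version that tolerates a small bias.

\begin{lemma}[One round]
\label{lem:round}
Let a learner have bias at most $\eta$. For unit vectors $\varphi_0,\varphi_1$ with outcome distributions $P_0,P_1$,
\begin{equation}
\sqrt{h(P_0,P_1)}\le\norm{\varphi_0-\varphi_1}+11\sqrt\eta .
\end{equation}
\end{lemma}

\begin{proof}
The distributions depend only on rays, so choose the phases to minimize $\Delta=\norm{\varphi_0-\varphi_1}$. Then $\Delta^2\le2$, and we may assume $\Delta>0$. Let $\nu=\mu_{\varphi_0-\varphi_1}$, a measure of total mass $\Delta^2$.

For $0<\zeta<1$, expanding both sides verifies
\begin{equation}
(\zeta^{-1}-1)[\varphi_0]+[\varphi_0-\varphi_1]=(1-\zeta)[\varphi_1]+[\zeta^{-1/2}\varphi_0-\zeta^{1/2}\varphi_1].
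\end{equation}
The common trace is $\zeta^{-1}-1+\Delta^2$. Put $f_y(\zeta)=(1-\zeta)P_1(y)-(\zeta^{-1}-1)P_0(y)$. Applying Eq.~(\ref{eq:bias}) and dropping the nonnegative contribution of the last vector gives, for every $E$,
\begin{equation}
\sum_{y\in E}f_y(\zeta)\le\nu(E)+(\zeta^{-1}-1+\Delta^2)\,\eta .
\label{eq:steer}
\end{equation}

Let $Y_+=\{y:P_1(y)>P_0(y)\}$. For $y\in Y_+$, put $z=\sqrt{P_0(y)/P_1(y)}\in[0,1)$. The contribution $h_y$ of this outcome to $h=h(P_0,P_1)$ satisfies
\begin{equation}
h_y=P_1(y)(1-z)^2,\qquad h_y-f_y(\zeta)=P_1(y)\,\frac{(\zeta-z)^2}{\zeta}.
\end{equation}
We group the outcomes so that a common $\zeta$ is nearly optimal within each group. Fix $\kappa\in(0,1]$ and set
\begin{equation}
a=4/\kappa,\qquad L=\lceil a/\Delta^2\rceil,\qquad\zeta_k=\frac{k^2}{k^2+a}.
\end{equation}
Write $z=x^2/(x^2+a)$ with $x\ge0$.

If $x<L$, place $y$ in group $k=\lfloor x\rfloor+1\le L$. Since $0<k^2-x^2\le2k$,
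\begin{equation}
\frac{h_y-f_y(\zeta_k)}{h_y}=\frac{(k^2-x^2)^2}{k^2(k^2+a)}\le\frac4a=\kappa .
\end{equation}
If $x\ge L$, then $h_y\le P_1(y)\,a/L^2\le P_1(y)\,\Delta^4/a\le P_1(y)\,\kappa\Delta^2/2$.

Now apply Eq.~(\ref{eq:steer}) to group $k$ with $\zeta=\zeta_k$, and sum over $k$. Because $a\ge4$, the coefficient of $\eta$ is
\begin{equation}
\sum_{k=1}^L\Bigl(\frac a{k^2}+\Delta^2\Bigr)\le\frac{\pi^2}6a+a+2\le\frac72a=\frac{14}\kappa .
\end{equation}
Hence
\begin{equation}
(1-\kappa)\sum_{y\in Y_+}h_y\le\nu(Y_+)+\frac{\kappa\Delta^2}2+\frac{14\eta}\kappa .
\end{equation}
Exchanging $\varphi_0$ and $\varphi_1$ leaves $\nu$ unchanged and gives the same inequality on $\{y:P_0(y)>P_1(y)\}$. Adding the two, we obtain
\begin{equation}
h-\Delta^2\le\kappa(h+\Delta^2)+28\eta/\kappa .
\end{equation}
This holds trivially for $\kappa>1$ as well. Taking the infimum over $\kappa>0$ yields
\begin{equation}
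h-\Delta^2\le\sqrt{112\,\eta\,(h+\Delta^2)}\le11\sqrt\eta\,(\sqrt h+\Delta).
\end{equation}
Dividing by $\sqrt h+\Delta$ proves the lemma.
\end{proof}

\subsection*{Accumulation over adaptive rounds}

The next lemma charges all distinguishability to one of two processes. Bounds of this one-sided kind include the Hellinger-process estimates of Ref.~\cite{KLS} and the approximate chain rules of Refs.~\cite{Jayram,FHQR}. The form below, with the function $\Phi$, is the one needed for an exact search bound.

\begin{lemma}[Many rounds]
\label{lem:tree}
Let two random walks descend a finite tree with transition probabilities $P_0(\cdot|v)$ and $P_1(\cdot|v)$. Put $h_v=h(P_0(\cdot|v),P_1(\cdot|v))$, and let $H$ be the expected sum of $h_v$ along the walk $P_0$. For every set $A$ of leaves,
\begin{equation}
P_1(A)\le\Phi\bigl(P_0(A)+H\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $s\in[0,1)$, $t\in[0,1]$ and $b_0,b_1\ge0$,
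\begin{equation}
b_1\,\frac{\Phi(t)-\Phi(s)}{\Phi'(s)}\le b_0(t-s)+\bigl(\sqrt{b_0}-\sqrt{b_1}\bigr)^2 .
\label{eq:point}
\end{equation}
Since $\Phi'(s)=(1-s)e^{1-s}$, the right side minus the left side equals $C_0b_0+C_1b_1-2\sqrt{b_0b_1}$, where
\begin{equation}
C_0=1+t-s>0,\qquad C_1=\frac{1-te^{s-t}}{1-s}.
\end{equation}
From $C_0\le e^{t-s}$ we get $(1-s)C_0C_1=C_0-tC_0e^{s-t}\ge C_0-t=1-s$. Thus $C_0C_1\ge1$, and Eq.~(\ref{eq:point}) follows from the arithmetic--geometric mean inequality.

We now use induction on the depth. For a single leaf, the claim follows from $\Phi(0)=0$ and $\Phi(1)=1$. Otherwise, let $s=P_0(A)+H$, and let $s_y$ be the same quantity for the walk started at the child $y$ of the root. Writing $P_i(y)$ for the transition probabilities at the root,
\begin{equation}
s=h_{\rm root}+\sum_yP_0(y)\,s_y .
\end{equation}
If $s\ge1$, there is nothing to prove. If $s<1$, put $t_y=\min\{s_y,1\}$. By induction, $P_1(A)\le\sum_yP_1(y)\Phi(t_y)$. Summing Eq.~(\ref{eq:point}) with $t=t_y$ and $b_i=P_i(y)$ gives
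\begin{equation}
\frac{P_1(A)-\Phi(s)}{\Phi'(s)}\le\sum_yP_0(y)\,t_y-s+h_{\rm root}\le0 .
\end{equation}
As $\Phi'(s)>0$, the claim follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:converse}}

At a vertex $v$, let $\Psi_{\tau,v}$ and $\Psi_{{\rm ref},v}$ be the states handed to the learner with the oracle $\hat R_\tau$ and in the reference run. Put $\Delta_{\tau,v}=\norm{\Psi_{\tau,v}-\Psi_{{\rm ref},v}}$. We bound these distances by the hybrid argument~\cite{BBBV,Zalka}.

Let $\hat O_{\tau,t}$ be the $t$-th oracle layer, and let $\Xi_t$ be the reference state entering it. Let $\hat n_{\tau,t}$ count the active query registers of that layer that contain $\tau$. Then $\hat O_{\tau,t}=(-1)^{\hat n_{\tau,t}}$, so $(\hat O_{\tau,t}-\hat1)^2\le4\hat n_{\tau,t}$. Moreover, $\sum_\tau\hat n_{\tau,t}$ is at most the number of calls in the layer. Replacing the layers one at a time and applying the Cauchy--Schwarz inequality gives
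\begin{equation}
\sum_\tau\Delta_{\tau,v}^2\le d_v\sum_{t=1}^{d_v}\sum_\tau\norm{(\hat O_{\tau,t}-\hat1)\Xi_t}^2\le4d_vQ_v .
\label{eq:hybrid}
\end{equation}

Let $\pi_v$ be the probability that the reference run visits the internal vertex $v$. Then $\sum_v\pi_v\le r$ and $\sum_v\pi_vd_vQ_v\le B$. Let $H_\tau$ be the quantity $H$ of Lemma~\ref{lem:tree}, with $P_0$ the reference run and $P_1$ the run with target $\tau$. By Lemma~\ref{lem:round}, Minkowski's inequality and Eq.~(\ref{eq:hybrid}),
\begin{equation}
\frac1N\sum_\tau H_\tau\le\frac1N\sum_{\tau,v}\pi_v\bigl(\Delta_{\tau,v}+11\sqrt\eta\bigr)^2\le\Bigl(2\sqrt{B/N}+11\sqrt{r\eta}\Bigr)^2 .
\label{eq:avgH}
\end{equation}

Let $A_\tau$ be the set of leaves that guess $\tau$. These sets are disjoint, so $\sum_\tau P_0(A_\tau)\le1$. Lemma~\ref{lem:tree}, together with the concavity and monotonicity of $\Phi$, gives
\begin{equation}
p\le\frac1N\sum_\tau\Phi\bigl(P_0(A_\tau)+H_\tau\bigr)\le\Phi\Bigl(\frac1N+\frac1N\sum_\tau H_\tau\Bigr).
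\end{equation}
Substituting Eq.~(\ref{eq:avgH}) completes the proof. \hfill$\square$

\subsection*{The screening measurement}

Let $S$ be a set of $K\ge2$ candidates, with uniform superposition $\ket{u_S}$. For $\tau\in S$, define
\begin{equation}
\ket{\chi_\tau}=(-\hat R_{u_S}\hat R_\tau)^d\ket{u_S},\qquad g=\frac K{K-1}\sin^2\bigl(2d\arcsin K^{-1/2}\bigr).
\end{equation}
For $d=1$ we have $g=4/K$. For $d^2=o(K)$ we have $g=(1+o(1))\,4d^2/K$.

The following measurement is a soft form of state exclusion~\cite{BJOP}. We construct it by the standard method of matching Gram matrices~\cite{CJW}.

\begin{lemma}[Screening]
\label{lem:screen}
Suppose $0<g<1$.
\begin{itemize}
\item[(a)] Let $\alpha,\beta\in[0,\pi/2]$ satisfy $\sin^2(\alpha-\beta)\le g$. There is a POVM, independent of $\tau$, that on input $\ket{\chi_\tau}$ flags the elements of $S$ independently. It flags $\tau$ with probability $\sin^2\beta$ and every other element with probability $\sin^2\alpha$.
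\item[(b)] There is a POVM that on input $\ket{\chi_\tau}$ returns $\tau$ with probability $g$ and is otherwise inconclusive.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\vartheta=\arcsin K^{-1/2}$ and $\ket{v_\tau}=(\ket\tau-\sin\vartheta\ket{u_S})/\cos\vartheta$. The unit vectors $v_\tau$ are orthogonal to $u_S$, and $\braket{v_\tau}{v_{\tau'}}=-1/(K-1)$ for $\tau\ne\tau'$. The Grover rotation gives
\begin{equation}
\ket{\chi_\tau}=\cos(2d\vartheta)\ket{u_S}+\sin(2d\vartheta)\ket{v_\tau},
\end{equation}
so $\braket{\chi_\tau}{\chi_{\tau'}}=1-g$ for $\tau\ne\tau'$.

Assign a qubit to each element of $S$. Let $\ket{\omega_\alpha}=\cos\alpha\ket0+\sin\alpha\ket1$ and $\lambda=(1-g)/\cos^2(\alpha-\beta)\in(0,1]$. Consider
\begin{equation}
\ket{\chi'_\tau}=\ket{\omega_\beta}_\tau\otimes\bigotimes_{x\in S\setminus\{\tau\}}\ket{\omega_\alpha}_x\otimes\Bigl(\sqrt\lambda\ket\bot+\sqrt{1-\lambda}\ket\tau\Bigr),
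\end{equation}
where $\ket\bot$ is orthogonal to all item labels. For $\tau\ne\tau'$, the overlap of these unit vectors is $\lambda\cos^2(\alpha-\beta)=1-g$. The two families have the same Gram matrix, so one isometry maps $\chi_\tau$ to $\chi'_\tau$ for every $\tau\in S$.

Apply this isometry. Measuring the qubits, with outcome $1$ as a flag, gives (a). Taking $\alpha=\beta$ and measuring the last register gives (b).
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:achieve}}

The hypotheses of the theorem imply $d^2/N\to0$. Fix $\sigma\in(0,\min\{s,1\})$, and put
\begin{equation}
c=\frac\sigma{1-\sigma},\qquad\rho(u)=\frac u{u+c}.
\end{equation}
Here $u$ will be the fraction of candidates still in play, and $\rho(u)$ sets the risk taken at that point. Direct integration gives
\begin{equation}
\int_0^1(1-\rho(u))^2\,du=\sigma,\qquad\int_0^1\rho(u)^2\,\frac{du}u=\sigma-1-\ln\sigma=-\ln\Phi(\sigma).
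\label{eq:integrals}
\end{equation}
Fix an integer $J\ge2$ with $\sigma+(1+2\ln J)/J<s$. For $0\le j\le J-1$, set $u_j=1-j/J$, $K_j=\lceil u_jN\rceil$ and $\rho_j=\rho(u_j)$. For $j\ge1$, set $\ell_j=\ln(u_{j-1}/u_j)$.

\emph{The protocol.}---There are $J$ stages. Stage $j$ starts with a set $S$ of exactly $K_{j-1}$ candidates and uses the hypothesis $\ket{u_S}$. Its parameter in Lemma~\ref{lem:screen} is
\begin{equation}
g_j=(1+o(1))\,\frac{4d^2}{u_{j-1}N}\to0 .
\end{equation}
For $j\le J-1$, choose
\begin{equation}
\alpha_j=\frac{\arcsin\sqrt{g_j}}{1-\rho_j},\qquad\beta_j=\rho_j\alpha_j,\qquad m_j=\bigl\lceil\ell_j/\alpha_j^2\bigr\rceil .
\end{equation}
For large $N$, these angles satisfy the condition of Lemma~\ref{lem:screen}(a). Apply that measurement to each of $m_j$ copies, and discard every candidate flagged at least once. Then resize the set to exactly $K_j$, by deleting uniformly random elements or adding arbitrary ones.

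In stage $J$, apply Lemma~\ref{lem:screen}(b) to $m_J=\lceil(\ln J)/g_J\rceil$ copies. Output the item revealed, if there is one.

\emph{Success probability.}---Suppose that $\tau\in S$ at the start of stage $j\le J-1$. Since $\alpha_j\to0$, we have $m_j\alpha_j^2\to\ell_j$. The candidates survive the flags independently. An unmarked one survives with probability $\cos^{2m_j}\alpha_j\to u_j/u_{j-1}$, and $\tau$ survives with probability $\cos^{2m_j}\beta_j\to e^{-\rho_j^2\ell_j}$.

By Chebyshev's inequality, the number of survivors is $K_j+o(N)$ with probability $1-o(1)$. Since $K_j\ge N/J$, resizing removes $\tau$ with probability $o(1)$. If $\tau$ reaches stage $J$, that stage fails with probability $(1-g_J)^{m_J}\le1/J$.

Because $\rho$ is increasing, Eq.~(\ref{eq:integrals}) gives
\begin{equation}
\sum_{j=1}^{J-1}\rho_j^2\ell_j\le\sum_{j=1}^{J-1}\int_{u_j}^{u_{j-1}}\rho(u)^2\,\frac{du}u\le-\ln\Phi(\sigma).
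\end{equation}
Every $\tau$ is therefore found with probability at least $(1-1/J)\Phi(\sigma)-o(1)$.

\emph{Cost.}---The numbers $m_j$ do not depend on the outcomes, and
\begin{equation}
\frac{4d^2}N\sum_{j=1}^Jm_j\;\longrightarrow\;\Sigma:=\sum_{j=1}^{J-1}u_{j-1}\ell_j(1-\rho_j)^2+\frac{\ln J}J .
\end{equation}
The inequality $\ln(1+x)\le x$ gives $u_{j-1}\ell_j\le\frac1J\bigl(1+\frac1{J-j}\bigr)$. Since $(1-\rho)^2$ is decreasing and at most $1$, Eq.~(\ref{eq:integrals}) yields
\begin{equation}
\Sigma\le\sigma+\frac1J\sum_{i=1}^{J-1}\frac1i+\frac{\ln J}J\le\sigma+\frac{1+2\ln J}J<s .
\end{equation}
The hypothesis is fixed during a stage, so stage $j$ fits into $\lceil m_j/M_s\rceil$ rounds. The total number of rounds is at most $J+(\Sigma/s+o(1))\,r$. As $r\to\infty$, this is less than $r$ for large $N$.

Finally, $\sigma$ may be taken arbitrarily close to $\min\{s,1\}$ and $J$ arbitrarily large. The best of these protocols thus succeeds with probability at least $\Phi(s)-o(1)$. \hfill$\square$

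\subsection*{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:budget}]
With $\eta=0$, Theorem~\ref{thm:converse} requires $4B+1\ge s_pN$. In case (i), the production run is one more round of weight $O(r^2)=o(N)$, so $B=rM_s+o(N)$. In case (ii), $B\le dQ$. This proves both lower bounds.

For the upper bounds, apply Theorem~\ref{thm:achieve} with any fixed $s>s_p$. In case (i), take $M_s=\lceil sN/(4r)\rceil$. In case (ii), take $M_s=1$ and $r=\lceil sN/(4d^2)\rceil$, which tends to infinity. For success probability $1-o(1)$, use $s=1$ together with $s_p\to1$ as $p\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The function $x\mapsto\Phi(x^2)$ is uniformly continuous on $[0,\infty)$, so the first claim follows from Theorem~\ref{thm:converse}. If $B=o(N)$, the same theorem gives $121\,r\eta\ge s_p-o(1)$.

For the converse, we use a diluted state-readout device of the kind considered by Kent~\cite{Kent}. With probability $\eta$, the learner reports the first basis label whose amplitude in its input has maximal modulus. Otherwise it reports nothing. The probability of any event varies by at most $\eta$ over all inputs, so the bias is at most $\eta$.

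Keep the uniform hypothesis and take $d=1$. For $N\ge4$, a copy has amplitude $(3-4/N)/\sqrt N$ on $\tau$ and $(1-4/N)/\sqrt N$ on every other item. Each round thus reveals $\tau$ with probability $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rosmanis}]
Take $K=N$ and $d=\lceil0.4\sqrt N\rceil$. Then $g\to\sin^2(0.8)\in(1/2,1)$, since $\pi/4<0.8<\pi/2$. Apply Lemma~\ref{lem:screen}(a) with $\beta=\pi/2$ and $\cos^2\alpha=g$. The marked item is always flagged, and each other item is flagged independently with probability $1-g$. With probability $1-o(1)$, fewer than $N/2$ items are flagged, and classical queries check them all.

The classical-first strategy finds $\tau$ classically with probability $1/2$. Otherwise it runs $d$ iterations on $N/2$ items, which gives a Grover angle tending to $0.8\sqrt2$.
\end{proof}

\subsection*{Reflection circuits and proof of Proposition~\ref{prop:gates}}

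Each $\ket{\psi_j}$ is a linear combination of the product states $\ket\tau$ and $\ket+^{\otimes n}$. Any normalized combination of two product states on $n\ge2$ qubits can be prepared with $n-1$ two-qubit gates, by the sequential construction of Ref.~\cite{Schon}.

Indeed, the restrictions of the two product states to the first two qubits span a space of dimension at most two. One gate maps this space into $\ket0\otimes\mathbb C^2$, which leaves a combination of two product states on $n-1$ qubits. The claim follows by induction, since one gate suffices for two qubits.

Call the resulting preparation circuit $\hat A$. Then $\hat R_{\psi_j}=\hat A\hat R_0\hat A^\dagger$, where the reflection $\hat R_0$ about $\ket0^{\otimes n}$ takes $O(n)$ two-qubit gates with ancillas~\cite{Barenco}. The total is $O(n)=O(\log N)$.

For the protocol, let $j_0$ be the largest index with $\theta_{j_0}\le\epsilon$. For large $N$, we have $j_0=\Theta(\log N)$ and $j_0\le r$. Keep the hypothesis $\ket{\psi_0}$ for all $j<j_0$. Its trace distance from $\ket{\psi_j}$ is $\sin(\theta_j-\theta_0)\le\epsilon$.

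During the first $j_0$ rounds, apply Lemma~\ref{lem:screen}(b), with $g=4/N$, to every copy. With
\begin{equation}
M_s=\Bigl\lceil\frac{N\ln(1/\delta)}{4j_0}\Bigr\rceil=O\Bigl(\frac N{\log N}\Bigr),
\end{equation}
the item $\tau$ is revealed except with probability $(1-4/N)^{j_0M_s}\le\delta$. In that case, use the exact hypothesis $\ket{\psi_j}$ for all $j\ge j_0$. Otherwise keep $\ket{\psi_0}$. Every hypothesis is one of the ideal states, so every reflection has the stated size. \hfill$\square$

\end{document}
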